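# Simultaneous confidence bands for Yule–Walker estimators: a necessary and sufficient tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be the largest studentized error among the Yule–Walker estimators in an autoregression of order $d_n$. Jirak obtained a Gumbel limit for $T_n$ when the innovations have more than four moments and $d_n=O(n^\delta)$, with $\delta<1/2$ subject to further restrictions. We assume only a finite variance and, for every growth exponent $0<\delta<1$, determine exactly which innovation laws give this limit. In particular, a moment of order $p\in(2,4)$ permits $d_n=O(n^{p/2-1}(\log n)^{p/2})$, and this is optimal, including the logarithm. Four moments permit every $\delta<1$. For Pareto-type tails we also find the distribution of $T_n$ at and beyond the threshold, where the Gumbel law gives way to a Fréchet law.

## 1. Introduction

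After fitting a long autoregression, one usually wants to know which of its many coefficients differ from zero. This requires confidence statements that hold for all of them at once. Consider the causal process
$$X_k=\theta_1X_{k-1}+\dots+\theta_dX_{k-d}+\varepsilon_k=\sum_{i\ge0}\alpha_i\varepsilon_{k-i},\qquad k\in\mathbb Z,$$
with i.i.d. innovations. The order $d=d_n$ tends to infinity. The coefficients may depend on $n$, and any of them may vanish.

Put $\hat\phi_h=n^{-1}\sum_{k=h+1}^nX_kX_{k-h}$, $\hat\Gamma=(\hat\phi_{|i-j|})_{1\le i,j\le d}$ and $\hat\Phi=(\hat\phi_1,\dots,\hat\phi_d)^T$. The Yule–Walker estimators are
$$(\hat\theta_1,\dots,\hat\theta_d)^T=\hat\Gamma^{-1}\hat\Phi,\qquad \hat\sigma^2=\hat\phi_0-\hat\Phi^T\hat\Gamma^{-1}\hat\Phi .$$
Let $\Gamma$ be the covariance matrix of $(X_1,\dots,X_d)$, and write $\Gamma^{-1}=(\gamma^*_{i,j})$ and $\hat\Gamma^{-1}=(\hat\gamma^*_{i,j})$. Simultaneous bands are based on
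$$T_n=\sqrt n\max_{1\le i\le d}(\hat\sigma^2\hat\gamma^*_{i,i})^{-1/2}|\hat\theta_i-\theta_i|$$
and the limit relation
$$P\big(a_n^{-1}(T_n-b_n)\le x\big)\to\exp(-e^{-x}),\qquad x\in\mathbb R,\tag{1.1}$$
where $a_n=(2\log d)^{-1/2}$ and $b_n=(2\log d)^{1/2}-(8\log d)^{-1/2}(\log\log d+\log\pi)$.

Relation (1.1) is the main theorem of Jirak [10]. (The constant $4\pi-4$ printed there in $b_n$ should be read as $\log4\pi-\log4$.) He assumes $\mathbb E|\varepsilon_0|^p<\infty$ for some $p>4$,
$$\sum_i|\theta_i|\le C,\qquad \sum_{i\ge l}|\alpha_i|\le C(1+l)^{-\vartheta}\quad(l\ge0)\tag{1.2}$$
uniformly in $n$ for some $\vartheta>0$, and $d_n=O(n^\delta)$ with
$$\delta<\min\{1/2,\vartheta p/2\},\qquad(1-2\vartheta)\delta<(p-4)/p.\tag{1.3}$$
He also imposes a logarithmic decay of the $\theta_i$ and a lower bound on the $\gamma^*_{i,i}$.

The theorem was extended to sequential fits of $\mathrm{AR}(\infty)$ processes in [11]. Its proof builds on the Gumbel limit of Xiao and Wu [17] for sample autocovariances, which also requires $p>4$. Zhang, Paparoditis and Politis [18] give Gaussian approximations for maxima of autocovariances and Yule–Walker estimators of nonlinear series, working with at least eight moments. For fixed $d$, however, asymptotic normality needs only a finite variance [4].

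In this paper we find the exact relation between the tails of the innovations and the admissible orders. For regularly varying $d_n$, (1.1) holds precisely when the products $\varepsilon_s\varepsilon_t$ with $0<t-s\le d_n$ are uniformly $o_P(\sqrt{n\log n})$. The model for this statement is the characterization by Li, Liu and Rosalsky [13] and Li, Qi and Rosalsky [14] for the largest entry of a sample correlation matrix of i.i.d. data; see also Shao and Zhou [16].

In those papers each entry is a normalized sum of independent terms. Here each estimator involves the inverse of a $d\times d$ random Toeplitz matrix, and for $d\gg\sqrt n$ norm bounds on this inverse do not suffice to linearize it. We expand the inverse to high order and estimate the terms coordinate by coordinate.

## 2. Main results

Put $A(z)=1-\sum_{j=1}^d\theta_jz^j$, $\kappa_n=1+\sum_{j=1}^dj\theta_j^2$ and $\bar F(x)=P(|\varepsilon_0|>x)$.

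**Assumption 2.1.** The law of $\varepsilon_0$ does not depend on $n$, and has mean zero and variance $\sigma^2\in(0,\infty)$. Moreover, $d_n\to\infty$, and there are constants $K\ge1$ and $\eta>0$ such that

(i) $K^{-1}\le|A(z)|\le K$ for $|z|\le1$;

(ii) $d_n\kappa_n=O(n^{1-\eta})$.

Condition (i) bounds the spectral density above and below, and follows from (1.2). It gives $\kappa_n\le K^2d_n$, so (ii) is automatic if $d_n=O(n^\delta)$ with $\delta<1/2$. A fixed causal $\mathrm{AR}(q)$ process satisfies both conditions whenever $d_n=O(n^\delta)$ with $\delta<1$.

Our criterion is expressed through
$$\Lambda_n(x)=n\,\mathbb E\big[\min\{1,d_n\bar F(x/|\varepsilon_0|)\};\ \varepsilon_0^2>x\big],\qquad x_n=\sqrt{n\log n}.$$

**Theorem 2.2.** *Let Assumption 2.1 hold, let $d_n$ be regularly varying with index $\delta\in(0,1)$, and let $\kappa_n=o(d_n)$. The following are equivalent:*

(a) *the Gumbel limit (1.1) holds;*

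(b) *$P(T_n>C\sqrt{\log n})\to0$ for some constant $C$;*

(c) *$\max\{|\varepsilon_s\varepsilon_t|:1\le s<t\le n,\ t-s\le d_n\}=o_P(x_n)$;*

(d) *$\Lambda_n(x_n)\to0$.*

The condition $\kappa_n=o(d_n)$ is used only for (b)$\Rightarrow$(d), and it follows from (1.2). The next result needs no regularity of $d_n$.

**Theorem 2.3.** *Let Assumption 2.1 hold and let $\mathbb E|\varepsilon_0|^p<\infty$ for some $p>2$. Then (1.1) holds if*
$$d_n=O\big(n^{p/2-1}(\log n)^{p/2}\big).\tag{2.1}$$
*Conversely, if $d_n$ is regularly varying with index in $(0,1)$ and violates (2.1), then (1.1) fails for some centered i.i.d. sequence $X_k=\varepsilon_k$ with a finite $p$th moment.*

In terms of the parameters of [10], the range (1.3) is replaced by the following one.

**Corollary 2.4.** *Suppose that (1.2) holds and that the innovations are centered and nondegenerate, with a moment of order $p>2$. Let $d_n\to\infty$ and $d_n=O(n^\delta)$, where $0<\delta<1$. Then (1.1) holds if*
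$$\delta\le p/2-1\qquad\text{and}\qquad2(1-\vartheta)\delta<1.$$
*If $\delta>p/2-1$ or $2(1-\vartheta)\delta>1$, then (1.1) fails for some such processes with $d_n=\lfloor n^\delta\rfloor$.*

The second restriction comes from the bias of the estimators, which Shaman and Stine [15] computed for fixed orders. Our counterexample also shows that the exponent $1$ in Assumption 2.1(ii) cannot be raised.

We now describe what happens when the tail condition fails. Let $\mathcal N$ be standard normal, and put $\theta_0=-1$.

**Theorem 2.5.** *Let $\{X_k\}$ be a fixed causal $\mathrm{AR}(q)$ process with centered innovations of variance $\sigma^2$. Suppose that $\bar F(\sigma x)\sim c_0x^{-\beta}$ with $c_0>0$ and $2<\beta<4$, and that $\log d_n/\log n\to\delta\in(0,1)$. Put*
$$w=\frac{\max_{0\le j\le q}|\theta_j|}{(\sum_{j=0}^q\theta_j^2)^{1/2}},\qquad\omega_n=\frac w{\sqrt n}\Big(c_0^2\,nd_n\log\frac n{d_n}\Big)^{1/\beta}.$$
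*Then*
$$\sup_{x>0}\Big|P(T_n\le x)-\exp\big\{-d_nP(|\mathcal N|>x)-(\omega_n/x)^\beta\big\}\Big|\to0.$$

**Remark 2.6.** Suppose that $(\omega_n/b_n)^\beta\to\ell\in[0,\infty]$. A band derived from (1.1) with nominal coverage $1-\alpha$ then has asymptotic coverage $(1-\alpha)e^{-\ell}$. If $\ell=\infty$, then $T_n/\omega_n$ has a Fréchet limit. The transition occurs at $d_n\asymp(n\log n)^{\beta/2-1}$. For Student innovations with three degrees of freedom this is $d_n\asymp\sqrt{n\log n}$.

**Remark 2.7.** We do not treat orders $d_n=n^{1-o(1)}$, innovations with infinite variance, or the boundary case $2(1-\vartheta)\delta=1$ of Corollary 2.4.

## 3. Proofs of the main results

Since $T_n$ is scale invariant, we take $\sigma=1$. We write $\kappa=\kappa_n$, and $c,C$ denote positive constants that may change from line to line. The notation $Y_n\prec y_n$ means that $Y_n=O_P(n^\chi y_n)$ for every $\chi>0$. The abbreviation "w.h.p." means with probability tending to one.

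We work in the real Hilbert space of square integrable functions $f=\sum_hf[h]z^h$ on the unit circle with real Fourier coefficients $f[h]$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ refer to the circle with normalized measure. Let $\Pi_I$ be the projection onto the frequencies in $I$, and put $\Pi_0=\Pi_{[1,d]}$. For an interval $I$ of length $O(n)$, the norm of $\Pi_I$ on $L^\infty$ is $O(\log n)$.

Define
$$V'=\{Q/A:\ Q\text{ a real polynomial of degree}\le d\},\qquad V=\{v\in V':v[0]=0\},$$
and let $\Pi$ be the orthogonal projection onto $V$. The basis $z^j/A$, $1\le j\le d$, of $V$ has Gram matrix $\Gamma$. Its dual basis is $\Pi(\bar Az^i)$, $1\le i\le d$, with Gram matrix $\Gamma^{-1}$. Hence
$$v_i=(\gamma^*_{i,i})^{-1/2}\,\Pi(\bar Az^i)$$
is a unit vector. Put
$$w_h=\max_{i\le d}|v_i[h]|,\qquad Z_n=n^{-1/2}\max_{1\le s<t\le n}w_{t-s}|\varepsilon_s\varepsilon_t|.$$

Given $p\in[2,4)$ with $\mathbb E|\varepsilon_0|^p<\infty$, set
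$$M=n^{1/p},\quad m=\lceil d\log^2n\rceil,\quad\bar d=\max\{d,n^{p/2-1}\},\quad H=n^{-1/2}(n\bar d)^{1/p}\ge1.$$
Let $e_t=\varepsilon_t\mathbf 1\{|\varepsilon_t|\le M\}-\mu$, with $\mu$ chosen so that $\mathbb Ee_t=0$. Then $|e_t|\le2M$, $\mathbb Ee_t^2\le1$ and $|\mu|\le CM/n$. W.h.p., $\varepsilon_t=e_t+\mu$ for all $1\le t\le n$. With $s,t$ ranging over $1,\dots,n$, the linearized statistics are
$$L_i=n^{-1/2}\sum_{0<t-s\le m}v_i[t-s]\,e_se_t,\qquad L^*=\max_{i\le d}|L_i|.$$

The following four lemmas hold under Assumption 2.1. Lemma 3.3 is proved in Section 5 and the others in Section 4.

**Lemma 3.1.**

(a) *For $v\in V'$ and $l\ge0$, we have $\sum_{h>l}v[h]^2\le Ce^{-cl/d}\|v\|_2^2$. In particular, $w_h\le\min\{1,Ce^{-ch/d}\}$.*

(b) *The eigenvalues of the matrix $(\langle v_i,v_j\rangle)$ lie in $[K^{-4},K^4]$.*

(c) *With $B=z^d\bar A/A$,*
$$\Pi(\bar Az^i)=\Pi_0(\bar Az^i)-B\,\Pi_0(Az^{i-d}).\tag{3.1}$$
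*Moreover, $\|v_i\|_\infty\le C\log n$, and the Hilbert–Schmidt norm satisfies $\|\Pi-\Pi_0\|_{HS}^2\le C\kappa$.*

**Lemma 3.2.**

(a) *If $p>2$, then $T_n=L^*+O_P(n^{-c}H)$. The exponent $c>0$ can be chosen uniformly for $p$ in a compact subset of $(2,4)$.*

(b) *If $p=2$ and $T_n\prec1$, then $L^*\prec1+d/\sqrt n$.*

**Lemma 3.3.** *Let $0<\nu<1/2$ satisfy $n^\nu\le\bar d\le n^{1-\nu}$ for large $n$. Let $0<\chi<1$ and $c=\nu^2\chi^2/200$. On an enlarged probability space there are independent variables $G^*$ and $Z_n'$ such that (1.1) holds with $G^*$ in place of $T_n$, and w.h.p. $|Z_n-Z_n'|\le n^{-c}H$ and*
$$\max\{G^*,Z_n-\chi\sqrt{\log d}\}-n^{-c}H\le L^*\le\max\{G^*,Z_n+\chi\sqrt{\log d}\}+n^{-c}H.\tag{3.2}$$

**Lemma 3.4.** *Let $\mathcal L$ be a set of at most $d$ positive integers. Let $\pi(x)$ be the probability that $|\varepsilon_s\varepsilon_t|>x$ for some $1\le s<t\le n$ with $t-s\in\mathcal L$. Then $\pi(x)\le2\Lambda_n(x)$. If $\mathcal L\subset[1,d]$ and $|\mathcal L|\ge d/2$, then $\pi(x)\ge c\min\{1,\Lambda_n(x)\}$ for large $n$. Also,*
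$$nd\,\bar F(\sqrt x)^2\le\Lambda_n(x)+\Lambda_n(x)^2.\tag{3.3}$$

For $p>2$ we may take $\nu=\frac12\min\{\eta,p/2-1,2-p/2\}$. By Lemma 3.2(a), relation (3.2) then holds with $T_n$ in place of $L^*$, with an exponent $c$ that is locally uniform in $p\in(2,4)$. Taking $\chi=1/2$ and using $G^*/\sqrt{2\log d}\to1$ in probability, we obtain
$$H\le n^{c/2}\ \text{ and }\ Z_n=o_P(\sqrt{\log d})\quad\Longrightarrow\quad(1.1).\tag{3.4}$$

**Proof of Theorem 2.2.** The definition of $\Lambda_n$ gives
$$\Lambda_n(x)\le(n/n')\max\{1,d_n/d_{n'}\}\,\Lambda_{n'}(x')\qquad\text{for }x'\le x.$$
Take $n'=\lfloor\chi n\rfloor$ with $\chi$ small. By regular variation, if $\Lambda_n(yx_n)\to0$ for one $y>0$, then this holds for every $y>0$. Thus (d) does not depend on the scale of the innovations, and Lemma 3.4 shows that (c) and (d) are equivalent.

Next take $n'=jn$ with $j\in\mathbb N$. Then $x_{n'}\le jx_n$ and $d_n\le Cd_{n'}$, uniformly in $j$. Hence (d) implies
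$$\sup_{y\ge y_0}y\Lambda_n(yx_n)\to0\qquad\text{for every }y_0>0.\tag{3.5}$$

*(d)$\Rightarrow$(a).* Split the lags into intervals of length $d$. Lemmas 3.1(a) and 3.4 and relation (3.5) give, for every $y>0$,
$$P(Z_n>y\sqrt{\log n})\le2\sum_{j\ge0}\Lambda_n(cye^{cj}x_n)\to0.$$
By (3.3), $\bar F(x)\le x^{-2-2\delta+o(1)}$, so all moments of order $p<2+2\delta$ are finite. For such $p$ we have $H=n^{(1+\delta)/p-1/2+o(1)}$. Since $c$ is locally uniform in $p$, (3.4) applies when $p$ is close enough to $2+2\delta$.

*(a)$\Rightarrow$(b)* is immediate.

*(b)$\Rightarrow$(d).* We have $\Pi(\bar Az^i)[i]=1+\langle\bar Az^i,(\Pi-\Pi_0)z^i\rangle$. By Lemma 3.1(c), the squares of the last terms sum to $O(\kappa)=o(d)$. As $\gamma^*_{i,i}\le K^2$, it follows that $w_h\ge1/(2K)$ for at least $d/2$ lags $h\le d$. Lemma 3.4 now yields
$$P(2K\sqrt n\,Z_n>x)\ge c\min\{1,\Lambda_n(x)\}.\tag{3.6}$$

Let $p_0=\sup\{p:\mathbb E|\varepsilon_0|^p<\infty\}\ge2$, and suppose that $p_0<2+2\delta$. For $p'\in(p_0,2+2\delta)$ there are arbitrarily large $x$ with $\bar F(\sqrt x)^2\ge x^{-p'}$. Choose $n$ with $(nd)^{1/p'}\sim x$. By (3.3) and (3.6), along this sequence of $n$,
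$$P(Z_n>cH')\ge c,\qquad H'=n^{-1/2}(nd)^{1/p'}.$$
Note that $H'$ grows like a positive power of $n$.

If $p_0>2$, choose $p<p_0<p'$ so close together that the error term in (3.2) for $T_n$ is $o(H')$. Then $P(T_n>cH')\ge c$ along the sequence, contradicting (b).

If $p_0=2$, apply Lemma 3.3 with $p=2$, so that $H=\sqrt d$. For $p'$ close to $2$ we get $P(L^*>cH')\ge c$, while $H'$ exceeds $1+d/\sqrt n$ by a positive power of $n$. This contradicts Lemma 3.2(b).

Hence $p_0\ge2+2\delta$, and we may choose $p$ so that the error term in (3.2) for $T_n$ tends to zero. Then (b) gives $P(Z_n>C\sqrt{\log n})\to0$ for some $C$. By (3.6), $\Lambda_n(2KCx_n)\to0$, which is equivalent to (d). $\square$

**Proof of Theorem 2.3.** If $p\ge4$, replace it by some $p\in(2,4)$ with $p/2-1\ge1-\eta$. This preserves (2.1). Now $H=O(\sqrt{\log n})$, and for $y>0$,
$$P(Z_n>y\sqrt{\log d})\le\frac{n\sum_hw_h^p}{y^p(n\log d)^{p/2}}\,\mathbb E\big[|\varepsilon_1\varepsilon_2|^p;\ |\varepsilon_1\varepsilon_2|>y\sqrt n\big].$$
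Here $\sum_hw_h^p\le Cd$, and (2.1) implies $d/(\log d)^{p/2}=O(n^{p/2-1})$. The right side therefore tends to zero, and (3.4) applies.

For the converse, choose $n_j$ with $x_{n_j}^p/(n_jd_{n_j})\le4^{-j}$. Let $\varepsilon_0$ be symmetric, with $|\varepsilon_0|=2x_{n_j}^{1/2}$ with probability $(n_jd_{n_j})^{-1/2}$, $j\ge1$, and the remaining mass at zero. Its $p$th moment is finite. By (3.3), condition (d) of Theorem 2.2 fails. $\square$

**Proof of Corollary 2.4.** We use the classical identity
$$\sum_h|h|f[h]^2=\iint\frac{|f(z)-f(z')|^2}{|z-z'|^2},\tag{3.7}$$
with both integrals taken over the circle. Since $|A(z)-A(z')|\le K^2|1/A(z)-1/A(z')|$, condition (1.2) and Lemma 3.1(a) give
$$\kappa\le1+K^4\sum_jj\alpha_j^2\le C\sum_{l\ge0}\min\{(1+l)^{-2\vartheta},e^{-cl/d}\}\le Cd^{\max\{1-2\vartheta,0\}}\log^2d.$$
Thus Assumption 2.1 holds when $2(1-\vartheta)\delta<1$. Theorem 2.3 gives the positive assertion, and also the counterexample for $\delta>p/2-1$. The case $2(1-\vartheta)\delta>1$ is Proposition 4.4 below. $\square$

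**Proof of Theorem 2.5.** We first show that
$$P(Z_n\le y\omega_n)\to\exp(-y^{-\beta}),\qquad y>0.\tag{3.8}$$
By (3.1), $v_i=\bar Az^i/\|A\|_2$ for $q<i\le d-q$. For $i\le q$, the coefficients of $v_i$ vanish beyond $q$. For $i>d-q$, they vanish up to $d-2q$ and satisfy $|v_i[h]|\le Ce^{-c(h-d)}$. Hence $w_h=w$ for $q<h\le d-2q$, and the sum of $w_h^2$ over all other lags is bounded.

Put $x=y\sqrt n\,\omega_n/w$. The other lags contribute $O(nx^{-p})$ to $P(Z_n>y\omega_n)$ for every $p\in(2,\beta)$, so they are negligible.

Let $M_\pm=n^{1/\beta}(\log n)^{\pm1}$. For either sign,
$$\begin{aligned}P\big(|\varepsilon_1\varepsilon_2|>x,\ |\varepsilon_1|\vee|\varepsilon_2|\le M_\pm\big)&=\mathbb E\big[\bar F(x/|\varepsilon_1|)-\bar F(M_\pm);\ x/M_\pm<|\varepsilon_1|\le M_\pm\big]\\&\sim c_0^2\beta x^{-\beta}\log(M_\pm^2/x)\sim y^{-\beta}/(nd).\end{aligned}$$
W.h.p., $\max_{1\le t\le n}|\varepsilon_t|\le M_+$. Since both signs give the same asymptotics, it suffices to count the pairs with $q<t-s\le d-2q$, $|\varepsilon_s\varepsilon_t|>x$ and $|\varepsilon_s|\vee|\varepsilon_t|\le M_-$. Their expected number tends to $y^{-\beta}$.

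Each of these events is independent of the family of those that share no index with it. By the Chen–Stein bound [1, Theorem 1], the distance of the count from a Poisson law is at most a constant times two sums over pairs of events sharing an index. The first, the sum of the products of their probabilities, is $O(1/n)$. The second, the sum of the joint probabilities of distinct events, is at most
$$Cnd^2\,\mathbb E\big[\bar F(x/|\varepsilon_0|)^2;\ |\varepsilon_0|\le M_-\big]\le Cnd^2x^{-2\beta}M_-^\beta\to0.$$
This proves (3.8).

Fix $\chi$, and choose $p<\beta$ so close to $\beta$ that the error term in (3.2) for $T_n$ is at most $n^{-c/2}\max\{1,\omega_n\}$. Uniformly in $x>0$,
$$P(G^*\le x)=\exp\{-dP(|\mathcal N|>x)\}+o(1),$$
because both sides are monotone and have the same Gumbel limit. By passing to subsequences, we may assume that $\omega_n/\sqrt{\log d}$ converges in $[0,\infty]$.

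If the limit is $0$, then $T_n=G^*+o_P(a_n)$. If it is $\infty$, then $T_n=Z_n+o_P(\omega_n)$. The assertion follows in both cases. Otherwise, (3.2), (3.8) and the independence of $G^*$ and $Z_n'$ give
$$\sup_x\big|P(T_n\le x)-P(G^*\le x)P(Z_n\le x)\big|\le C\chi+o(1),$$
since the Fréchet density is bounded. Now let $\chi\to0$. $\square$

## 4. Proofs of the auxiliary results

**Proof of Lemma 3.1.** (a) Bernstein's inequality gives $|A'(z)|\le3Kd$ for $|z|\le1+1/d$. Hence $|A|\ge1/(2K)$ on a disc of radius $1+c/d$. If $\deg Q\le d$, the $L^2$ norm of $Q/A$ on the boundary of this disc is at most $C\|Q\|_2\le C\|Q/A\|_2$. Parseval's identity gives the claim.

(b) The eigenvalues and the diagonal entries of $\Gamma^{-1}$ lie in $[K^{-2},K^2]$, and $(\langle v_i,v_j\rangle)$ is the associated correlation matrix.

(c) The function $B$ is a Blaschke product of degree $d$. If $\mathcal H^2$ denotes the Hardy space, then $zB\mathcal H^2$ has codimension $d$ in $z\mathcal H^2$. It is orthogonal to $V$, because $\bar Bz^j/A=z^{j-d}/\bar A$ has no positive frequencies for $j\le d$. So $V$ is its orthogonal complement, and with $\Pi_+=\Pi_{[1,\infty)}$ we get the standard model space formula
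$$\Pi=\Pi_+-B\Pi_+\bar B.$$
This gives (3.1), which is a version of the inversion formula in [8], and hence the bound on $\|v_i\|_\infty$.

With $b=\bar A/A$, it also gives $\Pi_0-\Pi=z^d(b\Pi_+-\Pi_+b)\bar bz^{-d}$. The squared Hilbert–Schmidt norm of this operator is $\sum_h|h|b[h]^2$. Since $|b(z)-b(z')|\le2K|A(z)-A(z')|$, identity (3.7) bounds it by $4K^2\kappa$. $\square$

**Proof of Lemma 3.4.** If a product exceeds $x$, then one of its factors exceeds $\sqrt x$. A union bound over the position of that factor gives the upper bound.

With $f=\bar F(\sqrt x)$ we have $\Lambda_n(x)\ge nf\min\{1,df\}$, which implies (3.3).

For the lower bound, let $N$ count the $s\le n/2$ such that $\varepsilon_s^2>x$ and $|\varepsilon_s\varepsilon_{s+h}|>x$ for some $h\in\mathcal L$. Then $\mathbb EN\asymp\Lambda_n(x)$. Events at distance greater than $d$ are independent, and any two distinct events have joint probability at most $f^2$. Therefore
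$$\mathbb EN^2\le\mathbb EN+(\mathbb EN)^2+ndf^2\le C\big(\Lambda_n(x)+\Lambda_n(x)^2\big).$$
It remains to use $P(N>0)\ge(\mathbb EN)^2/\mathbb EN^2$. $\square$

The proof of Lemma 3.2 needs three preparations. The first is a variant of the Rosenthal inequalities for $U$-statistics in [9]. We write $Y_I=(Y_t)_{t\in I}$.

**Lemma 4.1.** *Let $Y_1,\dots,Y_n$ be independent, and let $F$ be a finite sum of bounded functions, each depending on at most $k$ of them. Let $r\in\mathbb N$. If $\mathbb E[F^2\mid Y_I]\le a^2$ a.s. whenever $|I|\le kr$, then $\mathbb EF^{2r}\le C_{k,r}a^{2r}$.*

**Proof.** Let $F=\sum_{|I|\le k}F_I$ be the Hoeffding decomposition, and put $Q=\sum_IF_I^2$. Bourgain's square function inequality [3] states that $\mathbb EF^{2r}\le C_{k,r}\mathbb EQ^r$. To recall why, colour the indices independently with $j$ colours. Then $\sum_{|I|=j}F_I$ is $j^j/j!$ times the average of the sum over those $I$ that contain every colour. The Hilbert space Marcinkiewicz–Zygmund inequality applies to this sum one colour at a time.

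Let $\mathbb E_t$ integrate out $Y_t$. For $|I|\le kr$, conditional orthogonality and Minkowski's inequality give
$$\mathbb E[Q\mid Y_I]=\sum_{I'\subset I}\mathbb E\Big[\Big(\prod_{t\in I'}(1-\mathbb E_t)\prod_{t\in I\setminus I'}\mathbb E_t\,F\Big)^2\Bigm|Y_I\Big]\le8^{kr}a^2.$$
For $j\le r$, every term in the expansion of $Q^{j-1}$ is nonnegative and depends on at most $kr$ variables. Conditioning on these variables gives $\mathbb EQ^j\le8^{kr}a^2\,\mathbb EQ^{j-1}$, and the claim follows. $\square$

We use the lemma through Markov's inequality. If polynomially many such variables, with a fixed $k$, satisfy $\mathbb E[F^2\mid Y_I]\le C_{|I|}y_n^2$ for all $I$, then their largest absolute value is $\prec y_n$.

Now define
$$\rho=\frac1n\sum_{0<|t-s|\le m}e_se_tz^{t-s},\qquad U_1=\rho,\qquad U_{k+1}=\rho\,\Pi_0U_k,\qquad\lambda=\max\Big\{\frac mn,\frac{M^4}{n^2}\Big\}\le1.$$

**Lemma 4.2.** *Let $f[0]=0$ and $I\subset\{1,\dots,n\}$. With constants depending only on $k$ and $|I|$,*
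$$\mathbb E[\langle f,U_k\rangle^2\mid e_I]\le C\lambda^k\max_hf[h]^2,\tag{4.1}$$
$$n\,\mathbb E[\langle f,U_k\rangle^2\mid e_I]\le C\lambda^{k-1}\|f\|_2^2\,M^4/n.\tag{4.2}$$
*If $I$ is empty, the factor $M^4/n$ in (4.2) can be omitted.*

**Proof.** The function $n^kU_k$ is a sum of terms $z^h\prod_{l\le k}e_{s_l}e_{t_l}$, where $h=\sum_l(t_l-s_l)$. The sum runs over a subset of the tuples with $0<|t_l-s_l|\le m$ for all $l$. Squaring produces two such tuples, with $4k$ positions altogether and total lags $h$ and $h'$.

We group the terms by their pattern. A pattern records which positions take which values in $I$; we call these positions pinned. It also records the partition of the other positions into classes of equal values. There are boundedly many patterns, and a pattern with a singleton class has conditional expectation zero.

Fix a pattern with $j$ classes, each of size at least two, and $j_1$ pinned positions. Then $2j+j_1\le4k$. The conditional expectation of each product is at most $(2M)^{4k-2j}$ in absolute value.

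Form a multigraph whose vertices are the classes and the points of $I$, and whose $2k$ edges are the pairs $(s_l,t_l)$. It has no loops. Hence the number $j_0$ of components that avoid $I$ is at most $j/2$. Choose a spanning forest whose roots are the points of $I$ and one class from each of these $j_0$ components.

The values of the classes are determined by $j_0$ root values in $[1,n]$ and by $j-j_0$ increments along the forest. We let the increments range over all integers in $[-n\lambda,n\lambda]$, which only adds terms. The number $N$ of parameter values satisfies
$$N\le Cn^{j_0}(n\lambda)^{j-j_0}\le C(n\lambda^{1/2})^j.$$
With $u=M^2/(n\lambda^{1/2})\le1$, it follows that
$$n^{-2k}M^{4k-2j}N\le C\lambda^ku^{2k-j}\le C\lambda^ku^{j_1/2}.\tag{4.3}$$
This proves (4.1).

For (4.2), let $N(h,h')$ be the number of parameter values with total lags $h,h'$. By Schur's test, $\sum_{h,h'}|f[h]f[h']|N(h,h')$ is at most $\|f\|_2^2$ times the geometric mean of the largest row sum and the largest column sum of this matrix. Both sums are at most $N$. The lag $h$ is an affine function of the increments alone, and there are two cases.

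- If $h$ is not constant, fix all increments except one that has a nonzero coefficient. This shows that every row sum is at most $N/(n\lambda)$, so we gain a factor $(n\lambda)^{-1/2}$.
- If $h$ is constant, we may assume $h\ne0$, because $f[0]=0$. Within the first tuple, every class then occupies equally many $s$-positions and $t$-positions. The same is therefore true of the pinned positions taken together. Since $h\ne0$, the first tuple has at least two pinned positions. In (4.3) they supply the factor $u=(n\lambda)^{-1/2}M^2/\sqrt n$.

The same alternative holds for $h'$, the column sums and the second tuple. As $M^2\ge\sqrt n$, this gives (4.2). If $I$ is empty, the second case does not occur. $\square$

We record some consequences. Apply (4.1) and Lemma 4.1 to the values of $\rho$ at $Cm$ equally spaced points, and use Bernstein's inequality to pass to the whole circle. Together with $\mathbb E\|\rho\|_2^2\le2m/n$ and the definition of $U_k$, this gives
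$$\|U_k\|_\infty\prec\lambda^{k/2},\qquad\|U_k\|_2\prec(d/n)^{1/2}.\tag{4.4}$$
Summing (4.2), with $I$ empty, over $f=(\Pi-\Pi_0)z^h$, $h\in\mathbb Z$, and using Lemma 3.1(c), we get
$$\|(\Pi-\Pi_0)U_k\|_2\prec(\kappa\lambda^{k-1}/n)^{1/2}.\tag{4.5}$$

For $k\ge2$, relation (4.2) and Lemma 4.1 show that
$$\sqrt n\max_i|\langle v_i,U_k\rangle|\prec\max\{\sqrt d\,M^2/n,\ M^4n^{-3/2}\}.$$
The same quantity is at most $\sqrt n\max_i\|v_i\|_\infty\|\rho\|_2\|U_{k-1}\|_2\prec dn^{-1/2}$. The geometric mean of $M^4n^{-3/2}$ and $dn^{-1/2}$ is $\sqrt d\,M^2/n$. Hence
$$\sqrt n\max_i|\langle v_i,U_k\rangle|\prec\sqrt d\,M^2/n\le H(\bar d/n)^{1/2-1/p},\qquad k\ge2.\tag{4.6}$$

The third preparation connects $\rho$ with the data. For an interval $I$, define the trigonometric polynomials $\mathcal X_I=\sum_{t\in I}X_tz^t$ and $W_I=\sum_{t\in I}\varepsilon_tz^t$. Put
$$J=n^{-1}|A\mathcal X_{[1,n]}|^2,\qquad S=n^{-1}\sum_{t=1}^n\varepsilon_t^2,\qquad\Delta=\Pi_{[-m,m]}J-S-\rho.$$

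**Lemma 4.3.** *We have $\|\Delta\|_2\prec\sqrt{d\kappa}/n$ and $\|\Delta\|_\infty\prec d/n$. Uniformly over unit vectors $v,v'\in V'$,*
$$\langle v,Jv'\rangle=\langle v,(S+\rho+\Delta)v'\rangle+O_P(n^{-10}).\tag{4.7}$$

**Proof.** The autoregressive equation gives $A\mathcal X_{[1,n]}=W_{[1,n]}+R$, where
$$R=\Pi_{[n+1,n+d]}(A\mathcal X_{(n-d,n]})-\Pi_{[1,d]}(A\mathcal X_{(-d,0]}).$$
For $1\le t\le d$, the coefficients $R[t]$ and $R[n+t]$ have second moments at most $K^2\sum_{j\ge t}\theta_j^2$. Thus $\mathbb E\|R\|_2^2\le C\kappa$.

Symmetrization and the Salem–Zygmund inequality give $\mathbb E\|W_I\|_\infty\le C(|I|\log n)^{1/2}$ for $|I|\le n$. By Lemma 3.1(a), $\mathcal X_{(-d,0]}$ differs from $\Pi_{(-d,0]}(W_{(-2m,0]}/A)$ by a polynomial whose coefficients have variance $O(e^{-c\log^2n})$. The same holds at the other end of the sample. Hence $\|R\|_\infty\prec\sqrt d$.

Only the terms of $W_{[1,n]}$ with $t\le2m$ or $t>n-m$ affect $\Pi_{[-m,m]}(W_{[1,n]}\bar R)$. Therefore the terms of $\Pi_{[-m,m]}(nJ)$ that involve $R$ have $L^2$ norm $\prec\sqrt{d\kappa}$ and supremum norm $\prec d$.

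Since $\mu=O(n^{-1/2})$, Kolmogorov's inequality shows that the coefficients of $n^{-1}|W_{[1,n]}|^2$ and $\rho$ differ by $O_P(1/n)$, uniformly in $0<|h|\le m$. This proves both bounds on $\Delta$.

Finally, (4.7) holds with no error if $v,v'$ are replaced by their projections onto the frequencies in $[0,m]$. By Lemma 3.1(a), this replacement changes them by $O(e^{-c\log^2n})$ in norm. Since $\sum_h|J[h]|=O_P(n)$, relation (4.7) follows. $\square$

**Proof of Lemma 3.2.** Put $\hat A=1-\sum_j\hat\theta_jz^j$ and $g=1-\hat A/A\in V$. The Fourier coefficients of $J/|A|^2$ are the sample autocovariances. Hence $\hat\Gamma$ is the matrix of the form $\langle v,Jv'\rangle$ in the basis $z^j/A$, and
$$\Pi(J(1-g))=0,\qquad\hat\sigma^2=\min_{v\in V}\langle1-v,J(1-v)\rangle,\qquad\hat\theta_i-\theta_i=(\gamma^*_{i,i})^{1/2}\langle v_i,g\rangle.\tag{4.8}$$

(a) Since $p>2$, we have $\lambda\le n^{-c}$. The Marcinkiewicz–Zygmund law gives $S-1=O_P(M^2/n)$. By (4.4) and Lemma 4.3, the form $\langle v,Jv'\rangle$ on $V'$ differs from the inner product by a form of norm $\prec\lambda^{1/2}$. Let $\mathcal J$ be the operator $v\mapsto\Pi(Jv)$ on $V$. It follows that
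$$\|\mathcal J^{-1}-\mathrm{Id}\|\prec\lambda^{1/2},\qquad\max_i|\hat\sigma^2\hat\gamma^*_{i,i}/\gamma^*_{i,i}-1|\prec\lambda^{1/2}.\tag{4.9}$$

Fix $k_0$ with $\lambda^{k_0/2}\le n^{-11}$, and set $U=\sum_{k=1}^{k_0}(-1)^{k-1}S^{-k}U_k$. Telescoping gives $SU+\rho\Pi_0U=\rho\pm S^{-k_0}U_{k_0+1}$. Using $\Pi1=0$, (4.7) and (4.8), we obtain
$$\mathcal J(g-\Pi U)=\Pi(J(1-\Pi U))=\Pi\big\{\rho(\Pi_0-\Pi)U+\Delta-\Delta\Pi U\big\}+O_P(n^{-9})$$
in $L^2$.

Put $D=\rho(\Pi_0-\Pi)\rho+\Delta$. By (4.4), (4.5) and Lemma 4.3,
$$\sqrt n\|D\|_2\prec(\kappa\lambda)^{1/2},\qquad\sqrt n\|\rho(\Pi_0-\Pi)(U-\rho)\|_2\prec\kappa^{1/2}\lambda,$$
and
$$\sqrt n\|\Delta\Pi U\|_2\le\sqrt n\big(\|\Delta\|_2\|\Pi_0U\|_\infty+\|\Delta\|_\infty\|(\Pi-\Pi_0)U\|_2\big)\prec\kappa^{1/2}\lambda.$$
In view of (4.9), this yields
$$\sqrt n\,\|g-\Pi(U+D)\|_2\prec\kappa^{1/2}\lambda.\tag{4.10}$$
Up to this point, Assumption 2.1(ii) has been used only through $d=O(n^{1-\eta})$.

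Now (ii) and $\kappa\le K^2d$ give $(\kappa\lambda)^{1/2}\prec n^{-\eta/2}+\sqrt d\,M^2/n$. Since $L_i=\sqrt n\langle v_i,\rho\rangle$, relations (4.6) and (4.10) imply
$$\max_i\big|\sqrt n\langle v_i,g\rangle-L_i/S\big|\prec n^{-\eta/2}+H(\bar d/n)^{1/2-1/p}.$$
We have $\mathbb EZ_n^p\le CH^p$, so $L^*\prec H$ by Lemma 3.3. The claim now follows from (4.8) and (4.9). All the exponents gained are positive and locally uniform in $p\in(2,4)$.

(b) The matrix $\hat\Gamma$ is the covariance matrix of the causal autoregression with polynomial $\hat A$ and innovation variance $\hat\sigma^2$ [4, Section 8.1]. The dual basis description in Section 3, applied to that process, gives $\hat\sigma^2\hat\gamma^*_{i,i}\le\|\hat A\|_2^2$. Hence
$$\|\hat A-A\|_2^2\le(d/n)\,T_n^2\,\|\hat A\|_2^2.$$
It follows that $\|\hat A\|_2=O_P(1)$, $\|g\|_2\prec(d/n)^{1/2}$ and $\max_i|\langle v_i,g\rangle|\prec n^{-1/2}$. By (4.7) and (4.8), uniformly in $i$,
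$$|\langle v_i,\rho\rangle|\le S|\langle v_i,g\rangle|+\|\Delta\|_2+\|v_i\|_\infty\|\rho+\Delta\|_2\|g\|_2+O_P(n^{-10})\prec n^{-1/2}+d/n.\qquad\square$$

The expansion (4.10) also provides the remaining counterexample.

**Proposition 4.4.** *Let $0<\delta<1$, $2(1-\vartheta)\delta>1$ and $d=\lfloor n^\delta\rfloor$. Let $X_k=\theta X_{k-d}+\varepsilon_k$ with standard normal innovations and $\theta=n^{1/2+\chi}/d$. If $\chi>0$ is small enough, then (1.2) holds for large $n$, but (1.1) fails.*

**Proof.** Take $p=3$. Since $\delta>1/2$, we have $\lambda=m/n$. Choose $\chi$ so that $\theta\le d^{-\vartheta}$ and $n^{2\chi}\lambda^{1/2}\to0$. The only nonzero $\alpha_i$ are $\alpha_{jd}=\theta^j$, so (1.2) holds.

Since $d\kappa\asymp n^{1+2\chi}$, the error in (4.10) is $o_P(1)$. Lemma 4.2 gives $\sqrt n\langle v_d,U_k\rangle=O_P(\lambda^{(k-1)/2})$. Consequently,
$$\sqrt n\langle v_d,g\rangle=F+o_P(1),\qquad F=\sqrt n\,\langle v_d,J-\rho\Pi\rho\rangle.$$
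W.h.p., $e_t=\varepsilon_t$ for all $1\le t\le n$, so we may define the function $\rho$ in $F$ with $\varepsilon_t$ in place of $e_t$.

Here the $v_i=(1-\theta^2)^{1/2}z^i/A$ are orthonormal and have nonnegative coefficients. Thus $\langle v_d,\rho\Pi\rho\rangle$ is a polynomial in the $\varepsilon_t$ with nonnegative coefficients, and its mean is nonnegative. Further,
$$\mathbb E\langle v_d,J\rangle=(1-\theta^2)^{1/2}\,\mathbb E(\hat\phi_d-\theta\hat\phi_0)\le-\theta d/n.$$
So $\mathbb EF\le-n^\chi$.

As $F$ is a Gaussian polynomial of degree four, hypercontractivity gives $\mathbb EF^4\le C(\mathbb EF^2)^2$. The Paley–Zygmund inequality then gives $P(|F|\ge n^\chi/2)\ge c$. By (4.8) and (4.9), this contradicts (1.1). $\square$

## 5. Gaussian approximation

In this section we prove Lemma 3.3. We split $L_i$ into an approximately Gaussian part and an independent sparse part. Resampling of this kind is familiar from random matrices with heavy tails; see, for instance, [12]. Put
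$$\tau=\nu^2\chi^2/100,\qquad M_0=n^{\nu/10},\qquad y=n^{1/2-\tau}H.$$
Then $y^{-p}\le n^{4\tau}/(n\bar d)$. All errors below will be $\prec n^{-\tau}H$, which suffices for the lemma.

**Step 1: the decomposition.** Call a pair $(s,t)$ *large* if $0<t-s\le m$ and $|e_se_t|>y$. Both factors of a large pair exceed $y/(2M)>M_0$ in absolute value.

Let $\xi_t^0=e_t$ if $|e_t|\le M_0$. Otherwise, let $\xi_t^0$ be an independent draw from the law of $e_t$ given $|e_t|\le M_0$. The sequence $\xi_t=\xi_t^0-\mathbb E\xi_t^0$ is independent of the sequence $e_t\mathbf 1\{|e_t|>M_0\}$. Hence the vectors with coordinates
$$\tilde G_i=n^{-1/2}\sum_{0<t-s\le m}v_i[t-s]\xi_s\xi_t,\qquad N_i=n^{-1/2}\sum_{(s,t)\text{ large}}v_i[t-s]e_se_t$$
are independent. We claim that
$$\max_i|L_i-\tilde G_i-N_i|\prec n^{-\tau}H.\tag{5.1}$$

With $Y_t=(e_t,\xi_t)$, the difference in (5.1) is $n^{-1/2}\sum_{0<t-s\le m}v_i[t-s]\psi(Y_s,Y_t)$, where
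$$\psi(Y_s,Y_t)=e_se_t\mathbf 1\{|e_se_t|\le y\}-\xi_s\xi_t.$$
The function $\psi_1(Y_s)=\mathbb E_t\psi(Y_s,Y_t)$ satisfies $|\psi_1(Y_s)|\le C|e_s|^py^{1-p}$. Also, $\mathbb E(e_t-\xi_t)^2\le CM_0^{2-p}$. These facts give
$$|\mathbb E\psi|\le Cy^{1-p},\qquad|\psi_1|\le Cny^{1-p},\qquad\mathbb E\psi^2\le CM_0^{2-p},\qquad\mathbb E_t\psi^2\le CM^2,\qquad|\psi|\le Cy.$$

Condition on $Y_I$, and recall that $\sum_hv_i[h]^2=1$ and $\sum_{h\le m}|v_i[h]|\le\sqrt m$. Up to constants depending on $|I|$, the conditional $L^2$ norms of the three groups of terms are bounded as follows.

- Pairs with both indices in $I$ contribute $y/\sqrt n=n^{-\tau}H$.
- Pairs with one index in $I$ have a total conditional mean of size at most $\sqrt{nm}\,y^{1-p}$ and a standard deviation at most $M/\sqrt n$.
- For pairs outside $I$, use the Hoeffding decomposition. The constant and linear parts contribute $\sqrt{nm}\,y^{1-p}$, and the degenerate part contributes $M_0^{1-p/2}$.

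Each of these bounds is $O(n^{-\tau}H)$. Indeed, $M/\sqrt n=H\bar d^{-1/p}$ and $\sqrt{nm}\,y^{1-p}\le CHn^{3\tau}\bar d^{-1/2}\log n$. If $p\ge2+\nu$, then $M_0^{1-p/2}\le n^{-\nu^2/20}$. If $p<2+\nu$, then $M_0^{1-p/2}\le1$ and $H\ge n^{\nu/5}$. Lemma 4.1 now gives (5.1).

**Step 2: the Gaussian part.** For a set $\mathcal T$ of times, let $\tilde G_i(\mathcal T)$ consist of the terms of $\tilde G_i$ with $t\in\mathcal T$. Separating the pairs as above gives
$$\mathbb E[\tilde G_i(\mathcal T)^2\mid\xi_I]\le C_{|I|}(|\mathcal T|+M_0^4)/n.\tag{5.2}$$
Let $l=\lceil\sqrt{nm}\rceil\ge M_0^4$ and $n_0=\lfloor n/l\rfloor\ge n^{\nu/3}$. Define the blocks $\mathcal T_j=((j-1)l+m,jl]$ for $1\le j\le n_0$. At most $2l$ times lie outside the blocks. By (5.2) and Lemma 4.1, their contribution is $\prec(l/n)^{1/2}\le n^{-\nu/5}$, uniformly in $i$.

The vectors $(\tilde G_i(\mathcal T_j))_{i\le d}$, $j\le n_0$, are i.i.d. and centered, with covariances
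$$n^{-1}(l-m)(\mathbb E\xi_1^2)^2\sum_{h\le m}v_i[h]v_{i'}[h].$$
Let $\zeta_j$ be the $j$th of these vectors with its coordinates scaled to variance one. By (5.2) and Lemma 4.1, these coordinates have uniformly bounded moments of every order. By Lemma 3.1(a) and (b), their correlation matrix $(r_{ii'})$ has eigenvalues in $[c,C]$.

Put $G=n_0^{-1/2}\sum_j\zeta_j$ and $G^*=\max_i|G_i|$. We use Proposition 2.1 of Chernozhukov, Chetverikov and Kato [6] in the following form. For i.i.d. centered vectors with unit variances and $\mathbb E\max_i\zeta_{1,i}^4\le B_0$, the laws of $G$ and of the centered Gaussian vector with the same covariance differ on rectangles by at most
$$C\big(B_0^2n_0^{-1}\log^7(dn_0)\big)^{1/6}+C\big(B_0^2n_0^{-1/2}\log^3(dn_0)\big)^{1/3}.\tag{5.3}$$
Our moment bounds allow $B_0=n_0^{1/10}$, so (5.3) tends to zero.

The maximum of the Gaussian vector has the Gumbel limit; see [5, Lemma 6]. Explicitly, put $u=a_nx+b_n$. By normal comparison [2, 7], replacing its coordinates by independent ones changes the probability of $[-u,u]^d$ by at most
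$$C\sum_{i<i'}|r_{ii'}|\exp\{-u^2/(1+|r_{ii'}|)\}.$$
The eigenvalue bounds give $|r_{ii'}|\le1-c$ for $i\ne i'$, and $\sum_{i'}r_{ii'}^2\le C$. The $O(d)$ pairs with $|r_{ii'}|>1/4$ contribute at most $d^{1-2/(2-c)+o(1)}$. The others contribute at most $d^{3/2-8/5+o(1)}$. Both bounds tend to zero, so $G^*$ satisfies (1.1).

Finally, $\mathbb E\xi_1^2=1+O(M_0^{2-p})$ and $n_0(l-m)/n=1+O(l/n)$. Hence
$$\max_i|\tilde G_i-G_i|\prec n^{-\nu/5}+M_0^{2-p}=O(n^{-\tau}H).\tag{5.4}$$

**Step 3: the sparse part.** Say that a pair $(s,t)$ is *attached* to $i$ if $|v_i[t-s]|>n^{-4\tau}$. For every $i$, the large pairs not attached to $i$ contribute to $N_i$ at most
$$n^{-4\tau-1/2}\sum_{(s,t)\text{ large}}|e_se_t|.$$
This variable has mean at most $Cn^{1/2-4\tau}my^{1-p}$, so it is $\prec n^{-\tau}H$.

For each $i$, at most $n^{8\tau}$ lags give attached pairs. A given pair is large with probability at most $Cy^{-p}$. Two disjoint pairs are both large with probability at most $Cy^{-2p}$. For two pairs with one common index, the bound is $Cy^{-2p}\mathbb E|e_1|^{2p}\le Cny^{-2p}$. Therefore the probability that some $i$ has two large pairs attached is at most
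$$Cdn^{2+16\tau}y^{-2p}\le Cn^{24\tau}/\bar d\to0.$$

Let $\mathcal E$ be the set of indices that have a large pair attached. It is independent of $G$, and
$$\mathbb E|\mathcal E|\le Cn^{12\tau}d/\bar d\le Cn^{-\tau}d^{13\tau/\nu}.$$
Thus $|\mathcal E|\le d^{\chi^2/4}$ w.h.p.

Put $Z_n'=\max_i|N_i|$, which is also independent of $G$. We have shown that, w.h.p. and up to a uniform error $\prec n^{-\tau}H$, the sum $N_i$ vanishes for $i\notin\mathcal E$ and reduces to its single attached term for $i\in\mathcal E$. With the same error,
$$Z_n'=n^{-1/2}\max_{(s,t)\text{ large}}w_{t-s}|e_se_t|,$$
where an empty maximum is zero.

To compare this with $Z_n$, note that w.h.p. $|\varepsilon_s\varepsilon_t-e_se_t|\le C$ for all pairs. Lags above $m$ are negligible by Lemma 3.1(a). The remaining pairs that are not large contribute at most $y/\sqrt n=n^{-\tau}H$. Hence
$$|Z_n-Z_n'|+\max_{i\notin\mathcal E}|N_i|\prec n^{-\tau}H.\tag{5.5}$$

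**Step 4: conclusion.** Condition on $\mathcal E$. Since (5.3) is uniform over rectangles, a Gaussian union bound gives
$$P\Big(\max_{i\in\mathcal E}|G_i|>\chi\sqrt{\log d}\Big)\le2d^{\chi^2/4-\chi^2/2}+o(1)\to0.$$
In particular, w.h.p. the maximum $G^*$ is attained outside $\mathcal E$.

Now combine (5.1), (5.4) and (5.5). Up to an error $\prec n^{-\tau}H$, the maximum of $|L_i|$ outside $\mathcal E$ equals $G^*$, and the maximum over $\mathcal E$ lies within $\chi\sqrt{\log d}$ of $Z_n$. This is (3.2), and Lemma 3.3 is proved. $\square$

## References

[1] Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: The Chen–Stein method. *Ann. Probab.* **17** 9–25.

[2] Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. *Ann. Math. Statist.* **35** 502–516.

[3] Bourgain, J. (1980). Walsh subspaces of $L^p$-product spaces. *Séminaire d'Analyse Fonctionnelle 1979–1980*, École Polytechnique.

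[4] Brockwell, P. J. and Davis, R. A. (1991). *Time Series: Theory and Methods*, 2nd ed. Springer.

[5] Cai, T. T., Liu, W. and Xia, Y. (2014). Two-sample test of high dimensional means under dependence. *J. R. Stat. Soc. Ser. B* **76** 349–372.

[6] Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* **45** 2309–2352.

[7] Deo, C. M. (1972). Some limit theorems for maxima of absolute values of Gaussian sequences. *Sankhyā Ser. A* **34** 289–292.

[8] Galbraith, R. F. and Galbraith, J. I. (1974). On the inverses of some patterned matrices arising in the theory of stationary time series. *J. Appl. Probab.* **11** 63–71.

[9] Giné, E., Latała, R. and Zinn, J. (2000). Exponential and moment inequalities for $U$-statistics. In *High Dimensional Probability II* 13–38. Birkhäuser.

[10] Jirak, M. (2012). Simultaneous confidence bands for Yule–Walker estimators and order selection. *Ann. Statist.* **40** 494–528.

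[11] Jirak, M. (2014). Simultaneous confidence bands for sequential autoregressive fitting. *J. Multivariate Anal.* **124** 130–149.

[12] Lee, J. O. and Yin, J. (2014). A necessary and sufficient condition for edge universality of Wigner matrices. *Duke Math. J.* **163** 117–173.

[13] Li, D., Liu, W.-D. and Rosalsky, A. (2010). Necessary and sufficient conditions for the asymptotic distribution of the largest entry of a sample correlation matrix. *Probab. Theory Related Fields* **148** 5–35.

[14] Li, D., Qi, Y. and Rosalsky, A. (2010). On Jiang's asymptotic distribution of the largest entry of a sample correlation matrix. arXiv:1011.3164.

[15] Shaman, P. and Stine, R. A. (1988). The bias of autoregressive coefficient estimators. *J. Amer. Statist. Assoc.* **83** 842–848.

[16] Shao, Q.-M. and Zhou, W.-X. (2014). Necessary and sufficient conditions for the asymptotic distributions of coherence of ultra-high dimensional random matrices. *Ann. Probab.* **42** 623–648.

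[17] Xiao, H. and Wu, W. B. (2011). Asymptotic inference of autocovariances of stationary processes. arXiv:1105.3423.

[18] Zhang, Y., Paparoditis, E. and Politis, D. N. (2021). Simultaneous statistical inference for second order parameters of time series under weak conditions. arXiv:2110.14067.
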